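\documentclass[twocolumn,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\begin{document}

\title{Molecular superfluid of two-component bosons with pair hopping in
synthetic dimension: proof of existence and exact phase boundary at large
filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluster mean-field theory predicts that two-component lattice bosons with pair
hopping in synthetic dimension can form a phase in which one species condenses
as atoms and the other only as pairs. We prove that this phase exists in the
full quantum model, on the square lattice and in all higher dimensions, with
bounds uniform in the system size. We also determine where it occurs at large
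filling. For any fixed hopping $J>0$, pair hopping $W\neq0$ and repulsions
$U_{aa}>U_{bb}$, it occurs when $U_{ab}-2|W|>U_{bb}$, and its molecular order
parameter tends to $|W|/\sqrt{(U_{ab}-U_{bb})^2-4W^2}$. When the inequality is
reversed and the mixture is stable, both species condense as atoms. For large
$U_{aa}$ we prove in addition that the molecular superfluid forms on a Mott
background of any integer filling.
\end{abstract}
\maketitle

Ultracold atoms in optical lattices allow the interactions of a Bose gas to be
designed almost at will \cite{Bloch}. One long-standing goal is a superfluid of
pairs. The partners may belong to different species \cite{Kuklov1,Kuklov2} or
to the same species, in which case the state is called a molecular superfluid
(MSF) \cite{Radzihovsky,Romans}. Lin, Liu and Chen \cite{Lin} proposed a
Floquet scheme that converts two atoms of species $b$ into two atoms of species
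$a$ on the same site. Their cluster Gutzwiller calculation showed that this
synthetic pair hopping (SPH) produces two phases. The first is a non-integer
Mott insulator (NMI). The second, SF$_b$+MSF$_a$, has an atomic condensate of
$b$ and a purely molecular condensate of $a$.

The evidence for SF$_b$+MSF$_a$ has remained approximate. Later work extended
the mean-field phase diagram \cite{Liu22,Liu25} and added density-matrix
renormalization group results for a chain of 32 sites \cite{Liu25}. A
species-symmetric model with the same conversion term has been studied by
quantum Monte Carlo \cite{Parny}. We know of no proof of the phase, and of no
controlled result for its boundary or order parameter in two dimensions.

The standard rigorous tools do not reach it. Reflection positivity gives
condensation of hard-core bosons at half filling \cite{KLS,Aizenman}, but needs
a particle-hole symmetry that is absent here. Convergent expansions describe
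gapped phases \cite{FFU,Yarotsky}, whereas here an insulating species is
coupled to a gapless one. The Gutzwiller energy is known to be exact for the
one-component model at infinite coordination number \cite{Farhat}. Condensation
has recently been proved for the dilute three-dimensional hard-sphere gas
\cite{OpenAI}. None of these results concerns pair order without atomic order.

In this letter we prove that SF$_b$+MSF$_a$ is a ground-state phase of the SPH
model in every dimension $d\ge2$. No mean-field decoupling or occupation cutoff
is used. At large filling we obtain its exact boundary with the two-component
superfluid (2SF), the limiting value of its order parameter, and a gap for
unpaired $a$ atoms. Complete proofs are given in the Supplemental Material (SM)
below.

\emph{The effective Hamiltonian.---}
On the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$ and $L\ge4$, the
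Hamiltonian of Ref.~\cite{Lin} is
\begin{align}
H={}&-J\sum_{\av{xy}}(a_x^\dagger a_y+b_x^\dagger b_y+\mathrm{H.c.})
+\sum_xh_x,\label{H}\\
h={}&\tfrac12U_{aa}n_a(n_a-1)+\tfrac12U_{bb}n_b(n_b-1)+U_{ab}n_an_b\nonumber\\
&-\mu(n_a+n_b)+W(a^{\dagger2}b^2+b^{\dagger2}a^2).\nonumber
\end{align}
We take $J>0$, $W\ne0$ and $U\equiv U_{bb}>0$. Ground states minimize $H$ over
all particle numbers, and their energy is $E_0$. We define
\begin{gather*}
n=\frac\mu U,\quad \alpha=\frac{U_{aa}-U}{U},\quad
\delta=\frac{U_{ab}-U}{U},\quad w=\frac{|W|}{U},\\
\Gamma=U_{ab}-2|W|,\qquad s=\frac{U}{Jn}.
\end{gather*}
The parameter $n$ sets the filling. We fix an arbitrary $\kappa>0$ and assume
$J\le\kappa U$. Our small parameter is $s$. At fixed couplings, $s\to0$ just
means $\mu\to\infty$.

\emph{The phase diagrams.---}
We consider three regimes, with $\delta$ and $w$ fixed in each.
\begin{itemize}
\item[(A)] $\alpha>0$ is fixed and $\Gamma>U_{bb}$, that is, $\delta>2w$.
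\item[(B)] $\alpha=gn$, where $g>0$ is fixed and
$-\delta/g\notin\{0,1,2,\dots\}$.
\item[(C)] $\alpha\ge0$ is fixed and $-\sqrt{U_{aa}U_{bb}}<\Gamma<U_{bb}$.
\end{itemize}
In (A) and (B) the state of species $a$ turns out to be governed by the
one-mode operator
\begin{equation}
K=\tfrac g2\hat a^{\dagger2}\hat a^2+\delta\,\hat a^\dagger\hat a
-w(\hat a^{\dagger2}+\hat a^2),\label{K}
\end{equation}
with $g=0$ in (A). This is a Kerr parametric oscillator whose pump is the $b$
condensate. Its ground state $\chi$ is nondegenerate. It has the parity of
$m_*$, where $m_*=0$ in (A) and $m_*=\max(0,\lceil-\delta/g\rceil)$ in (B). We
put
\begin{equation}
\phi=\av{\chi,\hat a^2\chi}>0,\qquad
\bar m=\av{\chi,\hat a^\dagger\hat a\chi}.
\end{equation}

Below, constants depend only on $d$, $\kappa$ and the fixed parameters of the
regime. All error terms are uniform in $L$, $x$, $y$ and the choice of ground
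state, and $o(1)$ refers to $s\to0$. The graph distance is denoted by $|x-y|$.

\begin{theorem}[SF$_b$+MSF$_a$]\label{T1}
In regimes (A) and (B) there are $s_0,c,C>0$ such that, for $s\le s_0$, every
ground state satisfies, for all $x\neq y$,
\begin{align}
\av{b_x^\dagger b_y}&=n\,[1+O(\sqrt s)],\label{b1}\\
\av{b_x^{\dagger2}b_y^2}&=n^2[1+O(\sqrt s)],\label{b2}\\
|\av{a_x^\dagger a_y}|&\le Ce^{-|x-y|},\label{a1}\\
\av{a_x^{\dagger2}a_y^2}&=\phi^2+o(1),\qquad
\av{n_{ax}}=\bar m+o(1).\label{a2}
\end{align}
Every state in which $N_a=\sum_xn_{ax}$ has parity opposite to that of $m_*L^d$
has energy at least $E_0+c\mu$.
\end{theorem}

Equations (\ref{b1})--(\ref{a2}) express, through correlation functions, the
four conditions that define the phase in Ref.~\cite{Lin}. These are
$\av b\ne0$, $\av{bb}\ne0$, $\av a=0$ and $\av{aa}\ne0$.

\begin{theorem}[2SF]\label{T2}
In regime (C), for $s$ small enough, every ground state satisfies
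$\av{a_x^\dagger a_y}=\rho_a[1+O(\sqrt s)]$ and
$\av{b_x^\dagger b_y}=\rho_b[1+O(\sqrt s)]$ for all $x\ne y$, where
\begin{equation}
\rho_a=\frac{\mu(U_{bb}-\Gamma)}{U_{aa}U_{bb}-\Gamma^2},\qquad
\rho_b=\frac{\mu(U_{aa}-\Gamma)}{U_{aa}U_{bb}-\Gamma^2}.\label{rho}
\end{equation}
\end{theorem}

For $\Gamma<-\sqrt{U_{aa}U_{bb}}$ the energy is unbounded below. The two
theorems therefore give the large-filling phase diagram of the asymmetric
mixture away from its boundaries. Fix $J>0$, $W\ne0$, $U_{aa}>U_{bb}$ and
$\Gamma>-\sqrt{U_{aa}U_{bb}}$. Then, for all sufficiently large $\mu$, the
ground state is
\begin{equation}
\begin{cases}
\text{SF}_b\text{+MSF}_a&\text{if }U_{ab}-2|W|>U_{bb},\\
\text{2SF}&\text{if }U_{ab}-2|W|<U_{bb}.
\end{cases}\label{boundary}
\end{equation}
This is the threshold at which the classical energy starts to favor a
macroscopic population of $a$. Quantum fluctuations do not shift it at large
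filling, for any $J$ or $d\ge2$.

In regime (A), $\chi$ is a squeezed vacuum, and
\begin{equation}
\phi=\frac{|W|}{\sqrt{(U_{ab}-U_{bb})^2-4W^2}},\qquad
\bar m(\bar m+1)=\phi^2.\label{phi}
\end{equation}
The limiting order parameter is independent of $J$ and $U_{aa}$, and it diverges
at the boundary.

As an example, the chain calculation of Ref.~\cite{Liu25} used
$(U_{aa},U_{bb},U_{ab},W)=(1,0.1,0.5,-0.1)$. These couplings lie in regime (A),
so in $d\ge2$ they give SF$_b$+MSF$_a$ with $\phi=1/\sqrt{12}$ at large
filling. The couplings $(1,0.7,0.5,-0.1)$ of Ref.~\cite{Lin} lie in regime (C).
For them, at any fixed $J$, the molecular phase must give way to 2SF as $\mu$
grows.

Regime (B) makes precise the suggestion of Ref.~\cite{Lin} that the phase grows
out of a Mott state of $a$. As $w\to0$, $\chi$ tends to the Fock state
$|m_*\rangle$. Any $m_*$ is allowed, and $m_*\ge1$ corresponds to the ordering
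$U_{ab}<U_{bb}<U_{aa}$ used there. Since $\phi>0$ for every $w>0$, arbitrarily
weak SPH gives the Mott background molecular order once $s$ is small enough.
For $m_*=1$, perturbation theory in Eq.~(\ref{K}) gives
\[
\phi=\frac{6w}{3g+2\delta}+O(w^3),\quad
\bar m=1+\frac{12w^2}{(3g+2\delta)^2}+O(w^4).
\]

The same models contain the NMI. In regimes (A) and (B), let $n$ be large and
suppose that $h$ attains its minimum at a single total occupation. For small
enough $J$, a known stability theorem \cite{Yarotsky} then gives a gapped,
incompressible ground state. Our estimates show that $\av{n_a}\to\bar m$ in
this state too as $n\to\infty$ (SM, Sec.~VI). Hence, whenever $\bar m$ is not
an integer, raising $J$ takes the system from the NMI to SF$_b$+MSF$_a$.

\emph{Symmetry analysis.---}
The symmetry of $H$ is $U(1)\times Z_2$, where $Z_2$ acts as $a\to-a$
\cite{Lin}. In Theorem~\ref{T1}, long-range order of $b$ breaks $U(1)$. The
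$Z_2$-odd sector is gapped, and correlations of $a$ decay exponentially. In
Theorem~\ref{T2} the field $a$ is ordered as well.

The points excluded from regime (B) are the known level crossings of the Kerr
oscillator \cite{Ruiz,Venkatraman}. Reference~\cite{Lin} compared MSF$_a$ to an
even or odd coherent state. These two states are the exact ground states of $K$
at the first crossing, $\delta=0$.

\emph{The world-line analysis of the phases.---}
The proof combines local energy inequalities with the positive world-line
expansion of $e^{-\beta H}$. First, we reset the state on an arbitrary set of
sites and apply the variational principle. This shows that each site with an
atypical occupation, or with an internal state orthogonal to $\chi$, costs a
definite energy. The estimate holds even though $H$ is gapless.

Second, we add one $b$ atom along a random route from $x$ to $y$. The
Cauchy--Schwarz inequality bounds the propagator from below by the inverse of a
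second moment that involves two independent routes. When the two added atoms
are on different sites, they cancel exactly. Each encounter costs a factor
$1+O(\sqrt s)$, and suitable routes meet only $O(1)$ times even in $2+1$
dimensions.

Routes with few encounters go back to Refs.~\cite{BPP,HM}. Averaging over them
was used for synchronization \cite{Abbe}, for classical spin systems \cite{GS},
and, with a cancellation away from encounters, for the continuum Bose gas
\cite{OpenAI}. We take this idea from those works. In our lattice version the
cost of an encounter is the norm of one transfer matrix, which we can estimate
in the presence of SPH.

Third, SPH changes $n_a$ by two. A contribution to $\av{a_x^\dagger a_y}$
therefore contains a line of sites with the wrong parity of $n_a$. A space-time
Peierls estimate, in the spirit of Ref.~\cite{FFU}, shows that long lines are
exponentially rare. Finally, the pair field $a^2$ factorizes into the internal
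amplitude $\phi$ and the phase of the condensate, which gives Eq.~(\ref{a2}).

\emph{Experimental realization and detection.---}
To lowest order, the drive of Ref.~\cite{Lin} shifts the three repulsions
slightly and generates $W\propto U_{aa}+U_{bb}-2U_{ab}$. Consider a mixture
with $U_{aa},U_{ab}>U_{bb}$ for which this combination is nonzero. Under any
sufficiently weak drive its effective couplings lie in regime (A), so no fine
tuning is needed. Species-resolved counting should then find even values of
$n_a$ on almost all sites. By Eq.~(\ref{phi}), the mean of $n_a$ determines the
molecular order parameter. These statements concern the effective Hamiltonian
only. Heating and higher bands, which matter at large filling, lie outside it.

\emph{Discussion and Conclusions.---}
We have proved that the SPH model has the SF$_b$+MSF$_a$ phase in the
thermodynamic limit for $d\ge2$. We have also found its boundary
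(\ref{boundary}) and order parameter (\ref{phi}) at large filling. The results
are for zero temperature, and we have not estimated $s_0$ numerically. They do
not cover the low-filling window in which the phase was first computed
\cite{Lin}, the threshold $\Gamma=U_{bb}$ itself, or the nature of the
transitions. These questions remain open.

\begin{thebibliography}{99}
\bibitem{Bloch} I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys.
\textbf{80}, 885 (2008).
\bibitem{Kuklov1} A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett.
\textbf{90}, 100401 (2003).
\bibitem{Kuklov2} A. Kuklov, N. Prokof'ev, and B. Svistunov, Phys. Rev. Lett.
\textbf{92}, 050402 (2004).
\bibitem{Radzihovsky} L. Radzihovsky, J. Park, and P. B. Weichman, Phys. Rev.
Lett. \textbf{92}, 160402 (2004).
\bibitem{Romans} M. W. J. Romans, R. A. Duine, S. Sachdev, and H. T. C. Stoof,
Phys. Rev. Lett. \textbf{93}, 020405 (2004).
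\bibitem{Lin} Z. Lin, C. Liu, and Y. Chen, Phys. Rev. Lett. \textbf{125},
245301 (2020); arXiv:2004.00223.
\bibitem{Liu22} C. Liu and Z. Lin, arXiv:2201.09497.
\bibitem{Liu25} C. Liu and Z. Lin, arXiv:2502.01125.
\bibitem{Parny} L. de Forges de Parny \emph{et al.}, arXiv:1105.6141.
\bibitem{KLS} T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett.
\textbf{61}, 2582 (1988).
\bibitem{Aizenman} M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and
J. Yngvason, Phys. Rev. A \textbf{70}, 023612 (2004).
\bibitem{FFU} R. Fern\'andez, J. Fr\"ohlich, and D. Ueltschi, Commun. Math.
Phys. \textbf{266}, 777 (2006).
\bibitem{Yarotsky} D. A. Yarotsky, Commun. Math. Phys. \textbf{261}, 799
(2006).
\bibitem{Farhat} S. Farhat, D. P\'erice, and S. Petrat, arXiv:2603.29562.
\bibitem{OpenAI} OpenAI, \emph{Ground-state condensation in the dilute
hard-sphere gas}, preprint (2026), github.com/openai/math.
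\bibitem{Ruiz} D. Ruiz, R. Gautier, J. Guillaud, and M. Mirrahimi,
arXiv:2211.03689.
\bibitem{Venkatraman} J. Venkatraman, R. G. Corti\~nas, N. E. Frattini,
X. Xiao, and M. H. Devoret, arXiv:2211.04605.
\bibitem{BPP} I. Benjamini, R. Pemantle, and Y. Peres, Ann. Probab.
\textbf{26}, 1198 (1998).
\bibitem{HM} O. H\"aggstr\"om and E. Mossel, Ann. Probab. \textbf{26}, 1212
(1998).
\bibitem{Abbe} E. Abbe, L. Massouli\'e, A. Montanari, A. Sly, and
N. Srivastava, Math. Stat. Learn. \textbf{1}, 227 (2018).
\bibitem{GS} C. Garban and T. Spencer, J. Math. Phys. \textbf{63}, 093302
(2022).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section*{I. Conventions and the one-site problem}

The substitution $a\to ia$ reverses the sign of $W$ and preserves every
quantity in the theorems, so we take $W=-wU$. In the occupation basis
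$\{\eta\}$, $H$ then has a diagonal part $V(\eta)$ and off-diagonal entries
$-T(\eta,\eta')\le0$.

The Hamiltonian conserves the total number $N$ and the parity of $N_a$. Each
sector is finite dimensional and irreducible, so it has a unique lowest vector,
which is positive. Our observables preserve the sectors. It therefore suffices
to consider a normalized ground state $\Psi\ge0$ lying in one sector. For large
$n$ a ground state exists, because Lemma~\ref{L1} below shows that the energy
diverges as $N\to\infty$.

The letters $c,C$ denote positive constants of the kind described before
Theorem~\ref{T1}, and $n$ is always assumed large. Small $s$ implies this,
since $1/n\le\kappa s$. For $D\subset\Lambda$, the set $D^+$ consists of $D$
and its neighbors. We often use the following fact: if $R$ is a symmetric
matrix, then $\pm R$ is bounded above by the diagonal matrix of absolute row
sums of $R$.

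On one site write $m=n_a$, $k=n_b$ and $\nu=m+k$, and let $e_0$ be the lowest
eigenvalue of $h$. In (A) and (B) set $(\rho_a,\rho_b)=(0,n)$. In (C) use
Eq.~(\ref{rho}). Define
\[
X=(m-\rho_a)^2+(k-\rho_b)^2,\qquad
Y=\begin{cases}n+X+nm&\text{in (A), (B)},\\ n+X&\text{in (C)}.\end{cases}
\]
In all cases $Y\ge n$ and $\nu\le C(n+Y/n)$.

\begin{lemma}\label{L1}
$h-e_0\ge cUY-CUn$.
\end{lemma}

\begin{proof}
With $\Xi=a^\dagger b-b^\dagger a$ one has
$\Xi^\dagger\Xi=2mk+\nu-(a^{\dagger2}b^2+b^{\dagger2}a^2)$.

In regime (C) this gives $h\ge\mathcal V(m,k)-CU\nu$, where
\[
\mathcal V(m,k)=\tfrac12U_{aa}m^2+\tfrac12U_{bb}k^2+\Gamma mk-\mu(m+k)
\ge\mathcal V(\rho_a,\rho_b)+cUX.
\]
The coherent state with amplitudes $\sqrt{\rho_a},\sqrt{\rho_b}$ shows that
$e_0\le\mathcal V(\rho_a,\rho_b)$, and the claim follows.

In regimes (A) and (B) we have
\begin{equation}
\frac hU=\tfrac12(\nu-n-\tfrac12)^2-\tfrac12(n+\tfrac12)^2+\cK,\qquad
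\cK=\tfrac\alpha2m(m-1)+(\delta-2w)mk+w\,\Xi^\dagger\Xi-w\nu.\label{cK}
\end{equation}
The state with $m=0$ and $k=\lfloor n\rfloor$ gives
$e_0/U\le C-\frac12(n+\frac12)^2$.

In (A), $\cK\ge cm(\nu-1)-w\nu$. If $\nu\ge n/2$, then $m(\nu-1)\ge nm/4$. If
$\nu<n/2$, then $nm\le2(\nu-n)^2$.

In (B), use $mk\le mn+m|\nu-n|$ and
$Cm|\nu-n|\le gnm^2/8+C'(\nu-n)^2/n$. These give
$\cK\ge gnm^2/4-Cn-C(\nu-n)^2/n$.

In both regimes we conclude that
\begin{equation}
\cK\ge-Cn-CY/n,\qquad (h-e_0)/U\ge c\,[(\nu-n)^2+nm]-Cn.\label{Klow}
\end{equation}
Finally, $m^2\le m\nu$ implies $m^2\le2nm+(\nu-n)^2$. Together with
$X\le3m^2+2(\nu-n)^2$, this gives $Y\le C[n+nm+(\nu-n)^2]$.
\end{proof}

\begin{lemma}\label{L2}
In (A) and (B), $K$ has a simple lowest eigenvalue $\epsilon_0$ and a gap
$\Delta>0$. Its ground state $\chi$ lies in the domain of
$\hat a^\dagger\hat a$. The components of $\chi$ are positive on occupations
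with the parity of $m_*$ and vanish on the others. In particular, $\phi>0$.
\end{lemma}

\begin{proof}
In (A), a Bogoliubov transformation gives a squeezed vacuum with
$\Delta=\sqrt{\delta^2-4w^2}$, $\phi=w/\Delta$ and
$\bar m=(\delta/\Delta-1)/2$.

In (B), $K$ has compact resolvent and the same domain as
$(\hat a^\dagger\hat a)^2$. An eigenvector $(f_m)$ with eigenvalue $\epsilon$
defines an entire function $f(z)=\sum_mf_mz^m/\sqrt{m!}$, which solves
\[
(gz^2/2-w)f''+\delta zf'=(\epsilon+wz^2)f.
\]
The Wronskian of two independent solutions is a nonzero multiple of
$(z^2-2w/g)^{-\delta/g}$. It is entire only if $-\delta/g\in\{0,1,\dots\}$,
which we have excluded. Hence the spectrum is simple for every $w>0$.

By continuity in $w$, $\chi$ has the parity of the minimizer $m_*$ of
$gm(m-1)/2+\delta m$. On that parity class $K$ is an irreducible Jacobi matrix
with negative off-diagonal entries, so $\chi$ is positive there.
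\end{proof}

\section*{II. Local energy inequalities}

Both lemmas of this section hold for $0\le J\le\kappa U$ and large $n$, with no
condition on $s$.

\begin{lemma}\label{L3}
For every $D\subset\Lambda$,
$\;U\sum_{x\in D}Y_x\le C\,(H-E_0+Un|D|)$.
\end{lemma}

\begin{proof}
Take any state and any set $D'$. Replace the state on each site of $D'$ by a
ground state of $h$ with definite $\nu$. The hopping terms that touch $D'$ then
have zero mean, and the new energy is at least $E_0$. A hopping term is bounded
in absolute value by $J(\nu_x+\nu_y)$. Therefore
\[
H-E_0\ge\sum_{x\in D'}(h_x-e_0)
-J\sum_{\av{xy}\cap D'\neq\emptyset}(\nu_x+\nu_y).
\]
Let $f(x)=2^{-\mathrm{dist}(x,D)}$, choose $D'=\{x:f(x)>t\}$, and integrate
over $0<t<1$. Since $f$ changes by at most a factor 2 across a bond,
\[
H-E_0\ge\sum_xf(x)\,(h_x-e_0-4dJ\nu_x)\ge\sum_xf(x)\,(cUY_x-CUn).
\]
The last step uses Lemma~\ref{L1} and $\nu\le C(n+Y/n)$. The claim follows
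because $f=1$ on $D$ and $\sum_xf(x)\le3^d|D|$.
\end{proof}

The error $Un$ in Lemma~\ref{L3} is as large as the gap of the internal state,
so we need a finer estimate. Label one-site states by $(\nu,m)$. They span the
subspace $m\le\nu$ of $\ell^2(\mathbb Z)\otimes\ell^2(\mathbb N_0)$. On the
larger space let $P=1\otimes|\chi\rangle\langle\chi|$. Inequalities involving
$P$ are understood as quadratic forms on the physical subspace.

\begin{lemma}\label{L4}
In (A) and (B), for each $\theta>0$ there is $n_0(\theta)$ such that, for
$n\ge n_0(\theta)$ and every $D\subset\Lambda$,
\[
H-E_0\ge\tfrac12\Delta\,Un\sum_{x\in D}(1-P_x)-\theta Un|D|.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that, for large $n$,
\begin{equation}
\cK\ge n\,[\epsilon_0+\Delta(1-P)]-\theta Y.\label{onesite}
\end{equation}
Both sides conserve $\nu$. Suppose the inequality fails, along a sequence
$n\to\infty$, on unit vectors $f_n$ with $\nu=\nu_n$. By (\ref{Klow}),
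$\av Y\le Cn$ in these vectors. Hence $\nu_n/n\to1$ and $\av m\le C$. A
subsequence of $(f_n)$ then converges in $\ell^2(\mathbb N_0)$ to a unit vector
$f$.

The function $n^{-1}[\frac\alpha2m(m-1)+(\delta-2w)mk]$ is uniformly bounded
below and tends to $\frac g2m(m-1)+(\delta-2w)m$ for each $m$. Each component
of $n^{-1/2}\Xi f_n$ tends to the corresponding component of
$(\hat a^\dagger-\hat a)f$. Fatou's lemma, applied to (\ref{cK}), gives
\[
\liminf\av{f_n,\cK f_n}/n\ge\av{f,Kf}
\ge\epsilon_0+\Delta(1-|\av{\chi,f}|^2).
\]
Since $Y\ge n$, this contradicts the assumed failure of (\ref{onesite}).

\emph{Step 2.} Let $\chi'$ be the normalized truncation of $\chi$ to $m\le M$,
with $M$ so large that $\av{\chi',K\chi'}\le\epsilon_0+\theta$. Put
$\chi_\nu=\chi'$ for $\nu\ge M$ and $\chi_\nu=|0\rangle$ for $\nu<M$. On each
site of $D$ apply the isometry
\[
|\nu,m\rangle\mapsto|\nu\rangle\otimes\chi_\nu\otimes|m\rangle_{\rm ancilla}
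\]
and trace out the ancilla. This resets the internal state while keeping the
coherence between different values of $\nu$. Let $\Phi$ be the dual map on
observables. It is positive and unital, so $\Phi(H)\ge E_0$.

The matrix elements of $\cK$ give, for large $n$,
\[
\av{\chi_\nu,\cK\chi_\nu}\le n(\epsilon_0+\theta)+C_M(1+|\nu-n|)
\le n\epsilon_0+2\theta Y.
\]
With (\ref{onesite}), this yields
\[
\Phi(h_x)-h_x\le-\Delta Un(1-P_x)+3\theta UY_x\qquad(x\in D).
\]

\emph{Step 3.} For $x\in D$, the operators $b_x$, $\Phi(b_x)$ and $\Phi(a_x)$
all send $(\nu,m)$ to $(\nu-1,m)$ when $m<\nu$, and annihilate it when $m=\nu$.
The coefficient of $b_x$ is within $\sqrt m$ of $\sqrt\nu$. That of $\Phi(b_x)$
is within $\sqrt M$ of $\sqrt\nu$. That of $\Phi(a_x)$ is at most $\sqrt M$.
The change of the hopping term on a bond $\av{xy}$ therefore has absolute row
sums at most
\[
C_MJ\sqrt{(m_x+m_y+1)(\nu_x+\nu_y+1)}\le C_MUn^{-1/2}(Y_x+Y_y).
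\]
Adding all the changes, we find
\[
0\le\Phi(H)-E_0\le H-E_0-\Delta Un\sum_{x\in D}(1-P_x)
+(3\theta+C_Mn^{-1/2})\,U\sum_{x\in D^+}Y_x.
\]
By Lemma~\ref{L3}, for large $n$ the last term is at most
$C\theta(H-E_0+Un|D|)$, with $C$ independent of $\theta$ and $M$. Taking
$\theta$ small and renaming it proves the lemma.
\end{proof}

\section*{III. Atomic condensation}

This section applies to species $b$ in all three regimes. It uses only
Lemma~\ref{L3}, the bounds $cn\le\rho_b\le Cn$, and the fact that $J$,
$U_{bb}$, $|U_{ab}|$ and $|W|$ are at most $CU$. In regime (C) it therefore
applies to species $a$ as well.

\subsection*{Random routes}

A \emph{route} from $x$ to $y$ is a sequence of $dL$ steps, each of which
either stays in place or moves to a neighbor. For two routes, let $I$ be the
number of indices $i$ for which their $i$th steps have a site in common. The
next lemma is a version, with both ends fixed, of the multiscale constructions
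of Refs.~\cite{BPP,HM}.

\begin{lemma}\label{L5}
For $d\ge2$ and any $x,y$, there is a probability law on routes from $x$ to $y$
such that two independent samples satisfy
$\mathbb E(1+\varepsilon)^I\le1+C\varepsilon$ for $0\le\varepsilon\le c$. The
constants depend only on $d$.
\end{lemma}

\begin{proof}
Represent $y-x$ in $[-L/2,L/2]^d$. For $0\le t\le L$ define
\[
\mathbf c(t)=x+\frac tL(y-x)+\frac1{26}\sum_{\ell\ge0}\sum_j
2^{3\ell/4}\,\xi_{\ell j}\,\bigl(1-|2^{-\ell}t-j|\bigr)_+ .
\]
The sum includes only the tent functions supported in $[0,L]$. The vectors
$\xi_{\ell j}$ are independent and uniform in $[-1,1]^2\times\{0\}^{d-2}$.

At most two tents of each level are active at a time, and
$2\sum_\ell2^{-\ell/4}<13$. Each coordinate of $\mathbf c$ therefore has speed
at most 1. The random part is at most $L/10$ in each coordinate. Round
$\mathbf c(0),\dots,\mathbf c(L)$ down to lattice points, and join consecutive
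points by $d$ steps, one for each coordinate. This gives a route.

For two samples, call an integer $t$ an encounter if
$|\mathbf c(t)-\mathbf c'(t)|_\infty\le3$. Since
$|\mathbf c-\mathbf c'|_\infty\le L/5$ and $L\ge4$, the routes cannot meet by
winding around the torus. Thus $I$ is at most $d$ times the number of
encounters.

Let $0=t_0<t_1<\dots<t_r\le L/2$ be integers. If $t_r-t_{r-1}\ge2$, choose
$\ell$ with $2^{\ell+1}\le t_r-t_{r-1}<2^{\ell+2}$. Some tent of level $\ell$
is at least $\frac12$ at $t_r$, and its support lies in $(t_{r-1},L]$.
Condition on all coefficients except the one of this tent in $\mathbf c$. The
earlier encounters are then decided, and an encounter at $t_r$ has probability
at most $C2^{-3\ell/2}$. Iterating gives
\[
\mathbb P(t_1,\dots,t_r\text{ are encounters})
\le\prod_{i=1}^rC\,(t_i-t_{i-1})^{-3/2}.
\]
Let $I_1$ count the encounters in $(0,L/2]$. Expanding in powers of
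$\varepsilon$ and summing over the times, we obtain
$\mathbb E(1+\varepsilon)^{I_1}\le\sum_{r\ge0}(C\varepsilon)^r$. The same
argument, started from $t=L$, treats $[L/2,L)$. The Cauchy--Schwarz inequality
combines the two halves, and the end points add at most two encounters.
\end{proof}

\subsection*{The Hamiltonian of an encounter}

Let $\one_p$ denote one $b$ atom at site $p$. Let $S_p$ be the isometry
$|\eta\rangle\mapsto|\eta+\one_p\rangle$. Define a symmetric matrix $H_p$ by
the diagonal and off-diagonal entries
\begin{equation}
2V(\eta)-V(\eta+\one_p),\qquad
-\frac{T(\eta,\eta')^2}{T(\eta+\one_p,\eta'+\one_p)},\label{Hp}
\end{equation}
where the second is zero if $T(\eta,\eta')=0$.

\begin{lemma}\label{L6}
There is a constant $C_0$ such that $\cA_p=H_p-E_0+C_0U$ satisfies
$\cA_p\ge0$ and $U\sum_{z\in\{p\}^+}Y_z\le C(\cA_p+Un)$.
\end{lemma}

\begin{proof}
Write $Y^+=\sum_{z\in\{p\}^+}Y_z$ and $k=k_p$. Let $\Pi=1-S_pS_p^\dagger$ be
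the projector onto $k=0$, and set
\[
B=S_p(H-E_0)S_p^\dagger+\Pi\,(H-E_0-U_{ab}m_p+\mu)\,\Pi.
\]
The first block is nonnegative. It is also at least $(cUY^+-CUn)(1-\Pi)$ by
Lemma~\ref{L3}, because shifting $k$ by one changes $Y$ by a bounded factor. On
the range of $\Pi$ we have $Y_p\ge cn^2$, whereas
$|U_{ab}m_p-\mu|\le CU(n+Y_p/n)$. By Lemma~\ref{L3}, the second block is at
least $cUY^+\Pi$. Hence
\begin{equation}
B\ge0,\qquad UY^+\le C(B+Un).\label{B}
\end{equation}

Since $V$ is quadratic in $k$, we have $H_p-E_0=B-U_{bb}(1-\Pi)-R$. The matrix
$R$ is off-diagonal and has entries only for jumps that change $k$. For a hop
$k\to k-1$ and a conversion $k\to k-2$, the $k$-dependent factors in $R$ are,
respectively,
\[
0\le\frac{k}{\sqrt{k+1}}-\sqrt{k-1}\le\frac1k,\qquad
0\le\frac{k(k-1)}{\sqrt{k(k+1)}}-\sqrt{(k-1)(k-2)}\le\frac2k.
\]
The row sums of $R$ are therefore at most
\[
CU\sum_{z\in\{p\}^+}\frac{\nu_z+1}{k+1}\le\frac{CUY^+}{n}.
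\]
For the last inequality use $\nu_z\le C(n+Y_z/n)$, and note that either
$k\ge\rho_b/2$ or $Y_p\ge cn^2$. By (\ref{B}), $R\le(C/n)(B+Un)$. Thus
$H_p-E_0\ge B/2-C_0U$ for large $n$, and both claims follow.
\end{proof}

\subsection*{The second moment}

A history $\omega$ on $[0,\beta]$ is a piecewise constant path $\eta(t)$ with
finitely many jumps. Its weight is
\[
F(\omega)=e^{-\int_0^\beta[V(\eta(t))-E_0]dt}
\prod_{\rm jumps}T(\eta(t^-),\eta(t^+)),
\]
and $F=0$ if any occupation is negative. Let $d\omega$ be counting measure on
the configurations times Lebesgue measure on the ordered jump times. For real
vectors, the Dyson series reads
\[
\av{\psi',e^{-\beta(H-E_0)}\psi}
=\int\psi'(\eta(\beta))\,F(\omega)\,\psi(\eta(0))\,d\omega.
\]

\begin{lemma}\label{L7}
For small $s$, the unit vectors $u_x=S_x\Psi$ satisfy
$\|u_x-u_y\|^2\le C\sqrt s$ for all $x,y$.
\end{lemma}

\begin{proof}
Let $\tau=(JUn)^{-1/2}$, so that $U\tau=\sqrt s$. Divide $[0,\beta]$, with
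$\beta=dL\tau$, into slots of length $\tau$. Draw a route from Lemma~\ref{L5},
and perform its $i$th step at an independent uniform time in the $i$th slot.
This defines a trajectory $\gamma$ from $x$ to $y$, with $|\gamma|$ moves.

Independently, draw a history from the probability density
$\Psi(\eta(\beta))F(\omega)\Psi(\eta(0))$. Add one $b$ atom to it along
$\gamma$. The resulting history has probability density
\[
f_1(\omega)=u_y(\eta(\beta))\,u_x(\eta(0))\;
\mathbb E\Bigl[\tau^{-|\gamma|}\sum_{\rm marks}F(\omega-\gamma)\Bigr].
\]
The expectation is over the route. The sum is over all ways to mark, for each
move of the route, one $b$ jump of $\omega$ with the same slot, bond and
direction.

Put $f_0(\omega)=u_y(\eta(\beta))u_x(\eta(0))F(\omega)$. Then $f_0>0$ wherever
$f_1>0$, and the Cauchy--Schwarz inequality gives
\begin{equation}
1=\Bigl(\int f_1\Bigr)^2
\le\av{u_y,e^{-\beta(H-E_0)}u_x}\int\frac{f_1^2}{f_0}.\label{CS}
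\end{equation}

The last integral is an average over two independent routes. Apart from the
boundary vectors and the powers of $\tau$, its integrand is a sum over two sets
of marks of
\[
F(\omega-\gamma)\,F(\omega-\gamma')/F(\omega).
\]
This ratio factorizes in time. The integral is therefore
$\mathbb E\av{u_y,G_{dL}\cdots G_1u_x}$, where the matrix $G_i$ depends only on
the $i$th steps of the two routes. Each $G_i$ is built from four kinds of
factors.

(i) \emph{An interval of length $t$ without marks, with $\gamma$ at $p$ and
$\gamma'$ at $q\neq p$.} The function $V$ is a sum of one-site terms, so
\[
V(\eta-\one_p)+V(\eta-\one_q)-V(\eta)=V(\eta-\one_p-\one_q).
\]
Each amplitude $T$ is a product of one-site factors, so it obeys the
multiplicative form of this identity. Summing over the unmarked jumps gives
$S_pS_qe^{-t(H-E_0)}S_q^\dagger S_p^\dagger$. This has norm at most 1, since
$H\ge E_0$ in every number sector.

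(ii) \emph{An interval without marks, with $\gamma$ and $\gamma'$ both at $p$.}
By (\ref{Hp}), the factor is $S_pe^{-t(H_p-E_0)}S_p^\dagger$. By
Lemma~\ref{L6}, its norm is at most $e^{C_0Ut}$.

(iii) \emph{A jump $\eta\to\eta'$ marked by only one trajectory, while the
other is at $q$.} The factor is
$T(\eta-\one_q,\eta'-\one_q)/T(\eta,\eta')\le1$. The map $\eta\mapsto\eta'$ is
injective, so the matrix has norm at most 1. The integral over the time of the
mark cancels one factor $\tau^{-1}$.

(iv) \emph{A jump from $p$ to $p'$ marked by both trajectories.} The factor is
$1/T(\eta,\eta')$, and there is only one time integral. Up to the isometries
$S_{p'}$ and $S_p$, the contribution to $G_i$ is
\begin{equation}
\frac{e^{C_0U\tau}}{J\tau^2}\int_0^\tau e^{-(\tau-t)\cA_{p'}}\,\Theta\,
e^{-t\cA_p}\,dt,\qquad \Theta=[(k_p+1)(k_{p'}+1)]^{-1/2}.\label{shared}
\end{equation}
If $k_p$ and $k_{p'}$ are both at least $\rho_b/2$, then $\Theta\le C/n$.
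Otherwise $Y_p+Y_{p'}\ge cn^2$. In either case $\Theta\le C(Y_p+Y_{p'})/n^2$.
Lemma~\ref{L6} then gives $\Theta\le C(\cA+Un)/(Un^2)$ for both $\cA=\cA_p$ and
$\cA=\cA_{p'}$. Since $\int_0^\tau\cA e^{-2t\cA}dt\le\frac12$, every unit
vector $\psi$ satisfies
\[
\int_0^\tau\|\Theta^{1/2}e^{-t\cA}\psi\|^2dt\le\frac{C(1+Un\tau)}{Un^2}.
\]
By the Cauchy--Schwarz inequality, the norm of (\ref{shared}) is at most
\[
\frac{C(1+Un\tau)}{JUn^2\tau^2}=C\Bigl(\frac1n+\sqrt s\Bigr)\le C\sqrt s.
\]

If the two steps have no common site, only (i) and (iii) occur, and
$\|G_i\|\le1$. Otherwise $\|G_i\|\le e^{C_0\sqrt s}+C\sqrt s$. Lemma~\ref{L5}
now gives
\[
\int f_1^2/f_0\le\mathbb E(1+C\sqrt s)^I\le1+C\sqrt s.
\]

Let $Z=e^{-\beta(H-E_0)}$. By (\ref{CS}), $\av{u_y,Zu_x}\ge1-C\sqrt s$ for all
$x,y$, including $x=y$. Since $1-Z\ge0$, we have
\[
|\av{u_y,(1-Z)u_x}|^2\le\av{u_x,(1-Z)u_x}\av{u_y,(1-Z)u_y}\le Cs.
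\]
Adding the two estimates gives $\av{u_y,u_x}\ge1-C\sqrt s$.
\end{proof}

\emph{Proof of Theorem~\ref{T2} and of Eqs.~(\ref{b1}) and (\ref{b2}).}
Lemma~\ref{L3} gives $\av{(k_x-\rho_b)^2}\le Cn$. Since
$b_x^\dagger=S_x\sqrt{k_x+1}$, it follows that
\[
\|b_x^\dagger\Psi-\sqrt{\rho_b}\,u_x\|\le C,\qquad
\|b_x^{\dagger2}\Psi-\rho_bS_x^2\Psi\|\le C\sqrt n.
\]
Also $\|S_x^2\Psi-S_y^2\Psi\|\le2\|u_x-u_y\|$. For $x\neq y$, take inner
products and use Lemma~\ref{L7} together with $n^{-1/2}\le\sqrt{\kappa s}$.
This gives $\av{b_x^\dagger b_y}=\rho_b[1+O(\sqrt s)]$ and
$\av{b_x^{\dagger2}b_y^2}=\rho_b^2[1+O(\sqrt s)]$. In regime (C), exchanging
the species gives the statement for $a$. \qed

\section*{IV. Molecular order}

From now on we work in regimes (A) and (B). We first bound the moments of
$m_x$. Let $f=e^{\theta m_x}$ with $0<\theta\le1$. The eigenvalue equation
gives
\[
\av{f\Psi,(H-E_0)f\Psi}
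=\tfrac12\sum_{\eta,\eta'}T(\eta,\eta')\,[f(\eta)-f(\eta')]^2\,
\Psi(\eta)\Psi(\eta').
\]
Only jumps that change $m_x$ contribute, and for them
$[f(\eta)-f(\eta')]^2\le C\theta^2f(\eta)f(\eta')$. Their amplitudes have row
sums at most
\[
2|W|(m_x+2)(k_x+2)+2J\sum_{z\sim x}(m_x+m_z+1)\le CU\sum_{z\in\{x\}^+}Y_z.
\]
For a small fixed $\theta$, Lemma~\ref{L3} absorbs this term and leaves
$\av{f^2Y_x}\le Cn\av{f^2}$. Since $Y\ge nm$, we get
$\av{f^2m_x}\le C\av{f^2}$. Separating $m_x\le2C$ from $m_x>2C$ yields
\begin{equation}
\av{e^{2\theta m_x}}\le C.\label{moments}
\end{equation}
Moreover, Lemma~\ref{L4} with $D=\{x\}$ gives
\begin{equation}
\|(1-P_x)\Psi\|\to0\qquad(n\to\infty),\label{Pclose}
\end{equation}
uniformly in $L$ and in $J\le\kappa U$.

On $\ell^2(\mathbb Z)\otimes\ell^2(\mathbb N_0)$, the isometry $S$ extends to
the unitary shift of $\nu$. On physical states $a=S^{-1}\hat a$ and
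$a^\dagger=S\hat a^\dagger$, where $\hat a$ acts on the second factor. Put
$O=\hat a_x^{\dagger2}\hat a_y^2$. For $x\ne y$,
\[
\av{a_x^{\dagger2}a_y^2}=\av{\Psi,O\,(S_xS_y^{-1})^2\Psi}.
\]
By (\ref{moments}), $\|O\Psi\|$ and $\|O^\dagger\Psi\|$ are bounded. By
Lemma~\ref{L7}, $\|(S_xS_y^{-1})^2\Psi-\Psi\|\le2\|u_x-u_y\|\le Cs^{1/4}$.
Hence $\av{a_x^{\dagger2}a_y^2}=\av{\Psi,O\Psi}+O(s^{1/4})$.

Let $\Psi'=P_xP_y\Psi$. Then $\|\Psi-\Psi'\|\to0$ by (\ref{Pclose}), and
$\|O^\dagger\Psi'\|\le C$ by Lemma~\ref{L2}. Therefore
\[
\av{\Psi,O\Psi}=\av{\Psi',O\Psi'}+\av{\Psi-\Psi',O\Psi}
+\av{O^\dagger\Psi',\Psi-\Psi'}=\phi^2+o(1).
\]
The same decomposition with $O=m_x$ gives $\av{m_x}\to\bar m$ as $n\to\infty$.
This proves Eq.~(\ref{a2}). \qed

\section*{V. Exponential decay and the parity gap}

Call a site \emph{wrong} if $m_x-m_*$ is odd, and let $Q_x$ be the
corresponding projector. By Lemma~\ref{L2}, $Q_x\le1-P_x$. Fix
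\[
\zeta=(2d+2)e^2,\qquad\lambda=\tfrac14\Delta Un,\qquad
\sigma=\lambda^{-1}\ln\zeta.
\]
For $D\subset\Lambda$ define
\[
H^D=H-\lambda\sum_{x\in D}Q_x-(\zeta^2-1)J
\sum_{\av{xy}\cap D\ne\emptyset}(a_x^\dagger a_y+\mathrm{H.c.}).
\]
Apply Lemma~\ref{L4} with $\theta=\Delta/(4\ln\zeta)$, so that
$\theta Un=1/\sigma$. It gives
$\lambda\sum_{x\in D}Q_x\le\frac12(H-E_0)+|D|/(2\sigma)$. By Lemma~\ref{L3},
the added hopping is at most
\[
CU\sum_{x\in D^+}m_x\le(C/n)(H-E_0+Un|D|).
\]
For large $n$, therefore,
\[
\cA^D\equiv H^D-E_0+|D|/\sigma\ge\tfrac14(H-E_0)\ge0.
\]
Lemma~\ref{L3} also gives $m_y\le Y_y/n\le C(1+\sigma\cA^D)$ for every site
$y$. Consequently
\begin{equation}
\|e^{-\sigma(H^D-E_0)}\|\le e^{|D|},\qquad
\|a_ye^{-\sigma(H^D-E_0)}\|\le Ce^{|D|}.\label{slab}
\end{equation}

Divide time into slots of length $\sigma$. A \emph{cell} is a site together
with a slot. Call a cell \emph{bad} if its site is wrong during some time
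interval inside the slot. The local parity changes only when an $a$ atom hops.
In a bad cell, either the site is wrong throughout the slot, or an $a$ hop
touches it. If $j$ is the number of such hops in the cell, then
\[
1_{\rm bad}\le\zeta^{-1}\,e^{\lambda\int Q_x\,dt}\,\zeta^{j}.
\]
A hop touches at most two cells. Requiring that the cells of a set $D$ be bad
in a given slot therefore replaces $e^{-\sigma(H-E_0)}$ by a matrix that is
entrywise at most $\zeta^{-|D|}e^{-\sigma(H^D-E_0)}$. By (\ref{slab}), each
prescribed bad cell costs a factor $e/\zeta$.

\emph{Proof of Eq.~(\ref{a1}).}
Let $r=|x-y|\ge1$ and $\beta=(r+1)\sigma$. Expand
\[
\av{a_x^\dagger a_y}
=\av{\Psi,e^{-\beta(H-E_0)}\,a_x^\dagger a_y\,e^{-\beta(H-E_0)}\Psi}
\]
in histories on $[-\beta,\beta]$. All weights are nonnegative. An $a$ hop flips
the parity at both of its sites. The time intervals during which sites are
wrong, joined by the $a$ hops, thus form lines. These lines can end only at
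$(x,0)$, at $(y,0)$, or at the times $\pm\beta$.

Follow the line that starts at $(x,0)$. It reaches $(y,0)$ or a time boundary,
and every cell it visits is bad. After loops are erased, it contains a
self-avoiding nearest-neighbor walk through $r+1$ bad cells. This walk starts
in one of the two cells adjacent to $(x,0)$, so there are at most $2(2d+2)^r$
possibilities.

For each walk use the second bound in (\ref{slab}) in the two slots next to
time zero, and the first bound in all other slots. This gives
\[
0\le\av{a_x^\dagger a_y}\le C\,(2d+2)^r(e/\zeta)^{r+1}\le Ce^{-r}.\qquad\qed
\]

\emph{Proof of the gap.}
The parity of $N_a$ is opposite to that of $m_*L^d$ exactly when the number of
wrong sites is odd. Let $\psi\ge0$ be the normalized lowest vector of any such
sector, and let $E$ be its energy. Expand $\av{\psi,e^{-l\sigma(H-E_0)}\psi}$
in histories of $l$ slots.

An odd number of lines end at the initial time, so at least one of them reaches
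the final time. It contains a self-avoiding walk through $l$ bad cells that
starts in the first slot. Hence
\[
e^{-l\sigma(E-E_0)}\le L^d(2d+2)^{l-1}(e/\zeta)^l\le L^de^{-l}.
\]
Letting $l\to\infty$ gives $E-E_0\ge1/\sigma=\Delta\mu/(4\ln\zeta)$. This
completes the proof of Theorem~\ref{T1}. \qed

\section*{VI. The non-integer Mott insulator}

Let $n$ be large, and suppose that $h$ attains its minimum at a single total
occupation $\nu_0$. In regime (A) this excludes only a discrete set of values
of $\mu$. By Lemma~\ref{L4} at $J=0$, every ground state of $h$ has
$\av P>\frac12$. At fixed $\nu$ the projector $P$ has rank one, so the ground
state of $h$ is simple. It is separated from the rest of the spectrum by a gap.

We use Theorem~1 of Ref.~\cite{Yarotsky} in the following form. Consider
identical, possibly unbounded, one-site Hamiltonians with a simple ground state
of energy 0 and a gap at least 1. Add translation-invariant perturbations of
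finite range. Suppose each is bounded, as a quadratic form, by $\varepsilon$
times the sum of 1 and the one-site Hamiltonians in its range. If $\varepsilon$
is below a constant depending only on $d$ and the range, then the ground state
on the torus is simple, with a gap uniform in $L$.

By Lemma~\ref{L1}, the hopping in Eq.~(\ref{H}) satisfies this hypothesis for
$J\le J_0$, where $J_0>0$ is independent of $L$. The same $J_0$ works on a
small interval of $\mu$. The ground state is then continuous in $J$ and $\mu$,
so the conserved number stays at $N=\nu_0L^d$.

Equations (\ref{moments}) and (\ref{Pclose}) need no condition on $s$. The last
step of Sec.~IV therefore still gives $\av{n_a}\to\bar m$ as $n\to\infty$. If
$\bar m$ is not an integer and $n$ is large, then $\av{n_a}$ and
$\av{n_b}=\nu_0-\av{n_a}$ are both non-integer, while their sum is pinned to
$\nu_0$. \qed

\end{document}
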